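\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\pr}{pr}

\title{The most persistent point sets determine curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bubenik, Hull, Patel and Whittle showed that the largest \v Cech persistence of three points on a surface of constant curvature determines the curvature. We prove this for any number of points in any dimension, with all positive homological degrees taken into account. We compute the largest persistence, show that only regular polygons attain it, and find the exact range in which it is an invertible function of the curvature. The same value bounds persistence in every complete $\CAT(K)$ space. The main ingredient is an inequality, valid in each degree and independent of the ambient dimension, that compares a bar with a covering of a sphere by caps. As an application, the short bars of a closed Riemannian manifold recover its maximum sectional curvature.
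\end{abstract}

\maketitle

\section{Introduction}

Persistent homology assigns to a finite subset of a metric space a collection of bars, each recording the birth and the death of a homology class. The bars depend on the geometry of the ambient space, even when that space is contractible. Bubenik, Hull, Patel and Whittle~\cite{BHPW} made this precise for three points on a surface of constant curvature $K$. Among triangles with a given birth, the equilateral ones die last in the \v Cech filtration, and their persistence is an invertible function of $K$.

For three points, the death is a circumradius. For larger sets there is no such formula: cycles occur in many degrees, and each can be filled in many ways. We solve the extremal problem for every number of points and every dimension.

\subsection{Theoretical results: any number of points detects curvature}

Let $Y$ be a metric space and let $b>0$. Consider the degree $k$ bars, born no later than $b$, of the \v Cech filtrations of subsets of $Y$ with at most $n$ points. Let $p_{n,k}(Y,b)$ be the supremum of $d/b$, where $d$ is the death of such a bar, and put
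\[
 p_n(Y,b)=\sup_{k\ge1}p_{n,k}(Y,b).
\]
For $n=3$, the condition on the birth says that the pairwise distances are at most $2b$. As in the proof in~\cite{BHPW}, the scale $b$ is held fixed. This is necessary, because very small configurations are nearly Euclidean.

Let $M_K^m$ be the complete simply connected $m$-manifold of constant curvature $K$. Let $\sn_K(r)$ be $\sin(r\sqrt K)/\sqrt K$, $r$, or $\sinh(r\sqrt{-K})/\sqrt{-K}$, according as $K$ is positive, zero, or negative. Put $R_K=\pi/(2\sqrt K)$ if $K>0$ and $R_K=\infty$ otherwise. For $0<\theta<\pi/2$ and $K<(\theta/b)^2$, define
\[
 P(K,b,\theta)=\frac1b\,\sn_K^{-1}\!\left(\frac{\sn_K b}{\sin\theta}\right),
\]
where the inverse takes values in $[0,R_K)$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $m\ge2$, $b>0$ and $K<(\pi/nb)^2$.
\begin{enumerate}
\item We have $p_n(M_K^m,b)=P(K,b,\pi/n)$. This value is attained exactly by the vertex sets of regular $n$-gons of side $2b$ in totally geodesic copies of $M_K^2$.
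\item The function $K\mapsto p_n(M_K^m,b)$ is an increasing homeomorphism from $(-\infty,(\pi/nb)^2)$ onto $(1,n/2)$. It is not injective on any larger open interval.
\item Every complete $\CAT(K)$ space $Y$ satisfies $p_n(Y,b)\le P(K,b,\pi/n)$.
\end{enumerate}
\end{theorem}

The extremal bar is born exactly at $b$. The invertibility for $n=3$ and $m=2$ is the main theorem of~\cite{BHPW}. In Section~\ref{sec:riem} we deduce that the maximum sectional curvature of a closed Riemannian manifold $M$ can be read from $p_n(M,b)$ as $b\to0$.

\subsection{A bound in each degree: counting with spherical caps}

Let $V_k(\theta)$ be the fraction of the volume of the unit sphere $S^k$ occupied by a cap of radius $\theta$. Theorem~\ref{thm:main} rests on the following inequality.

\begin{theorem}\label{thm:cap}
Let $Y$ be a complete $\CAT(K)$ space, let $k\ge1$, and let $0<b<d\le R_K$. If $n$ points of $Y$ have a degree $k$ bar that is born no later than $b$ and dies no earlier than $d$, then
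\[
 n\,V_k(\theta)\ge1,\qquad\text{where }\theta=\arcsin\frac{\sn_K b}{\sn_K d}.
\]
\end{theorem}

There is no assumption on the dimension or smoothness of $Y$, and the coefficient field is arbitrary. We prove a version for balls of unequal radii (Theorem~\ref{thm:balls}), in which the constant $1$ is optimal in every degree (Remark~\ref{rem:sharp}).

The inequality says that $n$ caps of radius $\theta$ have enough volume to cover $S^k$. In several cases we show that they can actually cover it. Let $\theta_{n,k}$ be the least radius for which $n$ closed caps cover $S^k$. Then $\theta_{n,1}=\pi/n$, and $\theta_{n,k}<\pi/2$ for $n\ge k+2$.

\begin{theorem}\label{thm:degree}
Let $1\le k<m$, $n\ge k+2$ and $K<(\theta_{n,k}/b)^2$. Then
\[
 p_{n,k}(M_K^m,b)\ge P(K,b,\theta_{n,k}).
\]
If $k=1$, $k=m-1$ or $n=k+2$, then equality holds, and $p_{n,k}(M_K^m,b)$ is a continuous and strictly increasing function of $K$.
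\end{theorem}

We do not know whether equality, or monotonicity in $K$, holds for a single degree $2\le k\le m-2$ when $n\ge k+3$. In that range we only have the bounds given by Theorems~\ref{thm:cap} and~\ref{thm:degree}. This does not affect Theorem~\ref{thm:main}.

\subsection{Expected impact}

Theorem~\ref{thm:main} turns a single observed bar into an obstruction to an upper curvature bound, with no assumption on how the points were sampled.

The results also apply to random complexes. Bauer and Pausinger~\cite{BP} showed that subcritical persistent Betti numbers in $\R^m$ grow with an exponent governed by the least number of points carrying a degree $k$ bar with $d/b>\vartheta$. For $k=1$ and $k=m-1$, Theorem~\ref{thm:degree} identifies this number as the least $n\ge k+2$ with $\vartheta\sin\theta_{n,k}<1$.

\subsection{Related work}

G\'omez and M\'emoli~\cite{GM} found the degree one Vietoris--Rips diagrams of four points in $M_K^2$, which also determine $K$. Joharinad and Jost~\cite{JJ} related upper curvature bounds to intersections of three balls.

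In a fixed Euclidean space, Bobrowski, Kahle and Skraba~\cite{BKS} showed that a degree $k$ bar requires on the order of $(d/b)^k$ points. Bobrowski and Skraba~\cite{BS} recently proved, over $\mathbb Z_2$, that coverings of a round sphere are asymptotically optimal as $d/b\to\infty$. Our examples are curved versions of those coverings. For $k\ge2$, their Euclidean asymptotic constant includes the covering density, which Theorem~\ref{thm:cap} does not see. Our bounds hold for every $n$, and this is what gives exact values. Related filling inequalities for Hausdorff content in Banach spaces, with constants depending only on the degree, are due to Liokumovich, Lishak, Nabutovsky and Rotman~\cite{LLNR}.

Our proof uses several known ideas. Bombieri and Simon~\cite{BoSi} located fillings by minimizing their volume. The use of potentials with exponent below $k$ to contract $(k+1)$-dimensional volume in negative curvature comes from Besson, Courtois and Gallot~\cite{BCG} and Kapovich~\cite{Kap}. Reflection in a free boundary is classical; here we iterate it to reach the sharp constant. The coning argument in Proposition~\ref{prop:unique} follows Ortel's solution of Gehring's link problem; see~\cite{Oss}.

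\section{Background}

We refer to~\cite{BH,AKP} for metric geometry. The distance between $x$ and $y$ is written $|xy|$. Homology has coefficients in a fixed field.

\subsection{Curvature bounds}

A metric space is $\CAT(K)$ if points at distance less than $2R_K$ are joined by geodesics, and geodesic triangles of perimeter less than $4R_K$ are no fatter than their comparison triangles in $M_K^2$. Nonempty finite intersections of open balls of radius at most $R_K$ are then convex and contractible.

Let $C$ be a nonempty closed convex subset of a complete $\CAT(-1)$ space. The neighborhoods of $C$ are convex, and nearest point projection to $C$ is $1$-Lipschitz. At the projection of a point $y\notin C$, the angle between $y$ and any other point of $C$ is at least $\pi/2$ \cite[II.2.4, II.2.5]{BH}. Two copies of the space glued along $C$ form a complete $\CAT(-1)$ space, in which each copy is convex \cite[II.11.1]{BH}.

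We also use Reshetnyak's majorization theorem~\cite{Res,AKP}. Given a closed curve $\gamma$ of length less than $4R_K$ in a complete $\CAT(K)$ space, there are a compact convex set $\Omega\subset M_K^2$ and a $1$-Lipschitz map from $\Omega$ to the space that takes $\partial\Omega$ to $\gamma$, preserving arc length. If $K>0$, then $\Omega$ lies in an open hemisphere.

\subsection{\v Cech complexes and unions of balls}\label{sec:cech}

For a finite set $X\subset Y$, the complex $\check C_r(X)$ is the nerve of the closed $r$-balls centered in $X$. Let $U_r(X)$ be the union of the open $r$-balls. Suppose that $Y$ is $\CAT(K)$ and $b<d\le R_K$. By the functorial nerve theorem~\cite{BKRR}, $X$ has a degree $k$ bar born no later than $b$ and dying no earlier than $d$ if and only if
\[
 H_k(U_{b'}(X))\to H_k(U_{d'}(X))\quad\text{is nonzero whenever }b<b'<d'<d.
\]
For $r<R_K$ and $X\subset M_K^l\subset M_K^m$, the complex $\check C_r(X)$ is the same in both spaces, because a common point of balls may be projected to $M_K^l$.

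\subsection{Spherical caps}\label{sec:caps}

The derivative of $V_k$ is proportional to $\sin^{k-1}\theta$. So $V_k$ is convex on $[0,\pi/2]$, and
\begin{equation}\label{eq:convex}
 V_k(\theta)\le\theta/\pi\qquad(0<\theta<\pi/2),
\end{equation}
with equality only for $k=1$. For real $q>0$ put
\[
 \omega_q(t)=\int_t^\infty(\cosh s)^{-q}\,ds\Big/\int_{-\infty}^\infty(\cosh s)^{-q}\,ds .
\]
Then $\omega_q(0)=1/2$. For $t\ge0$, a change of variables gives
\begin{equation}\label{eq:omega}
 \omega_k(t)=V_k(\theta),\qquad\text{where }\theta=\arcsin(1/\cosh t).
\end{equation}

A right triangle in $M_K^2$ with hypotenuse $d$, and with a leg $b$ opposite the angle $\theta$, satisfies $\sn_Kb=\sn_Kd\,\sin\theta$. Consequently, if $o,x\in M_K^m$ and $b<|ox|<2R_K-b$, the directions of the rays from $o$ that meet the closed $b$-ball about $x$ form a cap of radius $\arcsin(\sn_Kb/\sn_K|ox|)$. On a sphere, a ray from $o$ is understood to end at the antipode $-o$.

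\subsection{Cones}\label{sec:cones}

For $K=1,0,-1$, respectively, let $f$ be $\sinh$ on $I=[0,\infty)$, $\exp$ on $I=\R$, or $\cosh$ on $I=\R$. The cone $\widehat Y$ is $I\times Y$ with the metric
\begin{equation}\label{eq:cone}
 \cosh|(s,y)(s',y')|=\cosh(s-s')+2f(s)f(s')\sn_K^2(|yy'|/2).
\end{equation}
For $K=1$, distances in $Y$ are truncated at $\pi$ and $\{0\}\times Y$ is collapsed to a point, the apex. If $Y$ is a complete $\CAT(K)$ space, then $\widehat Y$ is a complete $\CAT(-1)$ space. This is Berestovskii's theorem \cite[II.3.14]{BH} for $K=1$, and a case of the warped product theorem of Alexander and Bishop~\cite{AB} otherwise. The cone over $M_K^2$ is the hyperbolic space $\mathbb H^3$, and its part over a segment of length less than $2R_K$ is convex.

\subsection{Volumes of Lipschitz chains}

Let $Z$ be $\CAT(-1)$ and let $\sigma\colon\Delta^{k+1}\to Z$ be Lipschitz. By Kirchheim's theorem~\cite{Kir}, at almost every $x$ there is a seminorm with
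\[
 |\sigma(x+u)\,\sigma(x+v)|=\|u-v\|+o(|u|+|v|).
\]
In $Z$, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. Hence $\|u+v\|^2+\|u-v\|^2\le2\|u\|^2+2\|v\|^2$. Substituting $u\pm v$ for $u,v$ gives the reverse inequality. So $g_\sigma=\|\cdot\|^2$ is a quadratic form.

A \emph{Lipschitz chain} is a singular chain $c$ whose simplices are Lipschitz. We define a finite measure on $Z$ by
\[
 \mu_c(E)=\sum_\sigma\int_{\sigma^{-1}(E)}\sqrt{\det g_\sigma},
\]
summing once over each simplex with nonzero coefficient. Then $\mu_{c\pm c'}\le\mu_c+\mu_{c'}$, barycentric subdivision does not increase $\mu_c$, and $\mu_{Fc}(E)\le\mu_c(F^{-1}E)$ for a $1$-Lipschitz map $F$. We write $\int_c$ for the sum of the integrals over the simplices against $\sqrt{\det g_\sigma}$. For a Lipschitz function $\phi$ on $Z$, we write $\nabla\phi$ for the gradient of $\phi\circ\sigma$ with respect to $g_\sigma$, where $g_\sigma$ is nondegenerate. Its norm is at most the Lipschitz constant of $\phi$.

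\section{Persistence of convex sets}

In this section we bound how long a cycle in a union of convex sets can survive as the sets are thickened. In Section~\ref{sec:points}, the sets will be half-spaces in $\widehat Y$ lying over balls in $Y$.

\begin{theorem}\label{thm:convex}
Let $C_1,\dots,C_n$ be nonempty closed convex subsets of a complete $\CAT(-1)$ space $Z$, and let $t_i$ be the distance to $C_i$. If $k\ge1$, $T_i>0$ and $\sum_i\omega_k(T_i)<1$, then
\[
 H_k\Big(\bigcup_iC_i\Big)\to H_k\Big(\bigcup_i\{t_i<T_i\}\Big)
\]
is the zero map.
\end{theorem}

We will show that a nearly volume minimizing filling has almost no volume where $\sum_i\omega_q(t_i)<1$, for any $q<k$. A first variation argument alone gives this with $1/2$ in place of $1$. Doubling $Z$ along one of the sets improves any threshold $\lambda$ to $(1+\lambda)/2$.

\subsection{Sliding toward a convex set}

Let $C\subset Z$ be nonempty, closed and convex, and let $t$ be the distance to $C$. For $y\in Z$, let $y(\tau)$, $0\le\tau\le t(y)$, be the unit speed geodesic from the projection $y(0)\in C$ to $y$.

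\begin{lemma}\label{lem:slide}
For $y,y'\in Z$, the function
\[
 G(\tau,\tau')=\frac{\cosh|y(\tau)\,y'(\tau')|-\cosh(\tau-\tau')}{\cosh\tau\cosh\tau'}
\]
is nondecreasing in each variable.
\end{lemma}

\begin{proof}
By symmetry we may fix $\tau'$ and assume $t(y)>0$. Put $x=y'(\tau')$ and $h(\tau)=\cosh|y(\tau)\,x|+\sinh\tau\sinh\tau'$, so that $G+1=h/(\cosh\tau\cosh\tau')$. The $\CAT(-1)$ inequality gives $h''\ge h$ in the sense of distributions. Thus $h'\cosh\tau-h\sinh\tau$, the numerator of $(h/\cosh\tau)'$, is nondecreasing. It suffices to show that $h'(0+)\ge0$.

Let $L=|y(0)\,x|$. If $y(0)=y'(0)$, then $L=\tau'$ and $h'(0+)\ge-\sinh L+\sinh\tau'=0$. Otherwise let $\alpha$ be the angle at $y(0)$ between $y$ and $x$. By the first variation formula \cite[II.3.6]{BH},
\[
 h'(0+)=\sinh\tau'-\sinh L\cos\alpha .
\]
If $\tau'=0$, then $\alpha\ge\pi/2$ and we are done. If $\tau'>0$, take a hyperbolic comparison triangle for $y(0),y'(0),x$, and let $\gamma$ be its angle at $y(0)$. Its angle at $y'(0)$ is at least $\pi/2$, so $\gamma\le\pi/2$. The angle at $y(0)$ between $y$ and $y'(0)$ is at least $\pi/2$, so $\alpha\ge\pi/2-\gamma$. By the law of sines, $\sinh L\cos\alpha\le\sinh L\sin\gamma\le\sinh\tau'$.
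\end{proof}

Suppose that $Z$ is bounded. A Lipschitz function $\tau$ on $Z$ with $0\le\tau\le t$ defines a \emph{slide} $F(y)=y(\tau(y))$. By Lemma~\ref{lem:slide}, with primes denoting values at $y'$,
\begin{equation}\label{eq:slide}
 \cosh|F(y)F(y')|\le\cosh(\tau-\tau')+\frac{\cosh\tau\cosh\tau'}{\cosh t\cosh t'}\big(\cosh|yy'|-\cosh(t-t')\big).
\end{equation}
So $F$ is Lipschitz, and it is $1$-Lipschitz when $\tau=\max(t-\eta,0)$ for a constant $\eta>0$. It is homotopic to the identity along geodesics. Expanding \eqref{eq:slide} to second order along a Lipschitz simplex $\sigma$ gives, almost everywhere,
\begin{equation}\label{eq:metric}
 g_{F\sigma}\le(D\tau)^2+\frac{\cosh^2\tau}{\cosh^2t}\big(g_\sigma-(Dt)^2\big),
\end{equation}
where $D\tau$ and $Dt$ are the differentials of $\tau\circ\sigma$ and $t\circ\sigma$.

\subsection{Minimizing sequences}\label{sec:min}

Fix $k\ge1$ and $q\in(0,k)$, and write $\omega=\omega_q$. A \emph{configuration} is a bounded complete $\CAT(-1)$ space $Z$ with nonempty closed convex subsets $C_1,\dots,C_n$, for some $n\ge2$. Put
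\[
 \Phi=\sum_i\omega(t_i),\qquad A(\eta)=\bigcup_i\{t_i<\eta\}.
\]
A sequence $(c_j,\eta_j)$ is \emph{admissible} if $0<\eta_j\to0$ and $c_j$ is a Lipschitz $(k+1)$-chain with boundary in $A(\eta_j)$. Its \emph{volumes} are $a_j=\mu_{c_j}(Z\setminus A(\eta_j))$. A \emph{competitor} is an admissible sequence $(c_j',\eta_j')$ with $\eta_j'\ge\eta_j$ and $[c_j']=[c_j]$ in $H_{k+1}(Z,A(\eta_j'))$. The sequence is \emph{minimizing} if its volumes are bounded and the volumes of every competitor satisfy $a_j'\ge a_j-o(1)$. We ignore finitely many initial terms throughout.

Let $c$ be a Lipschitz $(k+1)$-chain with boundary in $\bigcup C_i$. Then there is a minimizing sequence with $[c_j]=[c]$ in $H_{k+1}(Z,A(\eta_j))$. Indeed, let $a(\eta)$ be the infimum of $\mu_{c'}(Z\setminus A(\eta))$ over Lipschitz representatives $c'$ of $[c]\in H_{k+1}(Z,A(\eta))$. This function is monotone and bounded by $\mu_c(Z)$, so it converges as $\eta\to0$. It suffices to take $\eta_j=1/j$ and $c_j$ within $1/j$ of the infimum.

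\begin{proposition}\label{prop:vanish}
For every minimizing sequence and every $\lambda<1$,
\[
 \mu_{c_j}\big(\{\Phi\le\lambda\}\setminus A(\eta_j)\big)\to0 .
\]
\end{proposition}

The proof needs two lemmas. In both, $(c_j,\eta_j)$ is a minimizing sequence.

\begin{lemma}\label{lem:variation}
Let $\psi\ge0$ be a smooth function of $t_1,\dots,t_n$ that vanishes on $A(\delta)$ for some $\delta>0$. Then, for each $i$,
\[
 \limsup_j\int_{c_j}\Big(\langle\nabla\psi,\nabla t_i\rangle+\psi\tanh t_i\,\big(k+1-|\nabla t_i|^2\big)\Big)\le0 .
\]
\end{lemma}

\begin{proof}
Call the integral $J_j$. For small $\eps>0$, let $F$ be the slide toward $C_i$ with $\tau=t_i-\eps\psi$. It fixes $A(\delta)$ pointwise, so $(Fc_j,\eta_j)$ is a competitor. By \eqref{eq:metric},
\[
 g_{F\sigma}\le g_\sigma-2\eps\Big(D\psi\,Dt_i+\psi\tanh t_i\,\big(g_\sigma-(Dt_i)^2\big)\Big)+O(\eps^2)\,g_\sigma ,
\]
with a constant independent of $\sigma$. Taking determinants, the volumes of the competitor are at most $a_j-\eps J_j+O(\eps^2)a_j$. Hence $\limsup J_j\le O(\eps)$. Let $\eps\to0$.
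\end{proof}

Let $\widetilde Z$ be the double of $Z$ along $C_1$, and let $\iota$ be the isometry exchanging the two copies. With the $2n-2$ sets $C_i$ and $\iota C_i$, $i\ge2$, it is again a configuration. Note that $C_1$ is omitted. We mark the objects of this configuration with tildes. The folding map $\widetilde Z\to Z$ is $1$-Lipschitz, so a point of $Z$ is at least as far from $\iota C_i$ as from $C_i$. Therefore
\begin{equation}\label{eq:double}
 \widetilde\Phi\le2\big(\Phi-\omega(t_1)\big)\quad\text{on }Z .
\end{equation}
Let $r_j\colon Z\to Z$ be the slide toward $C_1$ with $\tau=\max(t_1-2\eta_j,0)$. It is $1$-Lipschitz and moves points by at most $2\eta_j$.

\begin{lemma}\label{lem:double}
There is a minimizing sequence $(\tilde c_j,3\eta_j)$ in $\widetilde Z$, with volumes $2a_j-o(1)$, such that for every $\iota$-invariant Borel set $B$,
\begin{equation}\label{eq:push}
 \mu_{\tilde c_j}\big(B\setminus\widetilde A(3\eta_j)\big)\le2\mu_{c_j}\big(r_j^{-1}(B)\setminus A(\eta_j)\big).
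\end{equation}
\end{lemma}

\begin{proof}
Subdivide $c_j$ to get a chain $s_j$ whose simplices have diameter less than $\eta_j$, and put $\tilde c_j=(1-\iota)r_js_j$. A simplex of $s_j$ or $\partial s_j$ that meets $\{t_1<\eta_j\}$ is mapped into $C_1$ by $r_j$, so it is annihilated by $(1-\iota)r_j$. On any other simplex, a point of $A(\eta_j)$ is within $\eta_j$ of some $C_i$ with $i\ge2$, so $r_j$ maps it into $\widetilde A(3\eta_j)$. This shows that $(\tilde c_j,3\eta_j)$ is admissible and proves \eqref{eq:push}. In particular its volumes are at most $2a_j$.

It remains to show that every competitor $(e_j,\eta_j')$, including the sequence itself, has volumes at least $2a_j-o(1)$. Let $\pr\colon\widetilde Z\to Z$ be the nearest point projection. It maps $\iota Z$ into $C_1$, and so it maps $\widetilde A(\eta)$ into $A(\eta)$. The chain $\pr\tilde c_j$ differs from $r_js_j$ by a chain in $C_1$. The homotopy from the identity to $r_j$ keeps $A(\eta_j)$ inside $A(3\eta_j)$. Hence
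\[
 [\pr e_j]=[\pr\tilde c_j]=[c_j]\quad\text{in }H_{k+1}(Z,A(\eta_j')).
\]
Put $O_j=Z\setminus A(\eta_j')$. Since $\pr^{-1}(O_j)=O_j$ and $(c_j,\eta_j)$ is minimizing,
\[
 \mu_{e_j}(O_j)\ge\mu_{\pr e_j}(O_j)\ge a_j-o(1).
\]
As $\iota\tilde c_j=-\tilde c_j$, the chains $-\iota e_j$ also form a competitor, which gives $\mu_{e_j}(\iota O_j)\ge a_j-o(1)$. Finally, $O_j$ and $\iota O_j$ are disjoint subsets of $\widetilde Z\setminus\widetilde A(\eta_j')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Let $S(\Lambda)$ be the assertion that the conclusion holds for all $\lambda<\Lambda$, for all minimizing sequences in all configurations, with any number of sets. Since $\Phi>0$, $S(0)$ is true. We show that $S(\Lambda)$ implies $S((1+\Lambda)/2)$. Then $S(1-2^{-l})$ holds for all $l$, which is the proposition.

Assume $S(\Lambda)$, and let $\lambda<\lambda_1<(1+\Lambda)/2$. Since $\omega(0)=1/2$, we can choose $\delta>0$ and $\lambda_2$ with
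\[
 2\big(\lambda_1-\omega(\delta)\big)<\lambda_2<\Lambda .
\]

\emph{Step 1: near the sets.} Let $E_j=\{\Phi\le\lambda_1,\ t_1<\delta\}\setminus A(\eta_j)$ and $B=\{\widetilde\Phi>\lambda_2\}$. The function $\widetilde\Phi$ is Lipschitz, so \eqref{eq:double} shows that $r_j(E_j)$ misses $B$ for large $j$. Applying $S(\Lambda)$ to the sequence of Lemma~\ref{lem:double}, and then \eqref{eq:push}, we get
\[
 2a_j-o(1)\le\mu_{\tilde c_j}\big(B\setminus\widetilde A(3\eta_j)\big)\le2a_j-2\mu_{c_j}(E_j).
\]
Thus $\mu_{c_j}(E_j)\to0$. The same argument applies to each $C_i$ in place of $C_1$, so
\begin{equation}\label{eq:near}
 \mu_{c_j}\big((\{\Phi\le\lambda_1\}\cap A(\delta))\setminus A(\eta_j)\big)\to0 .
\end{equation}

\emph{Step 2: away from the sets.} Choose a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,\lambda]$ and to $0$ on $[\lambda_1,\infty)$. Let $\zeta=\prod_i\zeta_0(t_i)$, where $\zeta_0\ge0$ is smooth, equal to $0$ on $[0,\delta/3]$ and to $1$ on $[\delta/2,\infty)$. Put $w=-\omega'>0$. Then
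\[
 w'(t)=-q\,w(t)\tanh t,\qquad\sum_iw(t_i)\nabla t_i=-\nabla\Phi .
\]
Apply Lemma~\ref{lem:variation} to $t_i$ and $\psi=\chi(\Phi)\,\zeta\,w(t_i)$, and sum over $i$. The integrands add up to
\[
 -\chi'(\Phi)\zeta|\nabla\Phi|^2-\chi(\Phi)\langle\nabla\zeta,\nabla\Phi\rangle
 +\chi(\Phi)\zeta\sum_iw(t_i)\tanh t_i\,\big(k+1-(q+1)|\nabla t_i|^2\big).
\]
The first term is nonnegative. The second is uniformly bounded and vanishes outside $(\{\Phi\le\lambda_1\}\cap A(\delta))\setminus A(\delta/3)$, so its integral tends to zero by \eqref{eq:near}. In the third, the last factor is at least $k-q>0$. So the third term is nonnegative, and since $Z$ is bounded, it exceeds a positive constant on $\{\Phi\le\lambda\}\setminus A(\delta)$. It follows that $\mu_{c_j}(\{\Phi\le\lambda\}\setminus A(\delta))\to0$. Together with \eqref{eq:near}, this proves $S((1+\Lambda)/2)$.
\end{proof}

\subsection{From small volume to trivial homology}

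\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Convex sets are contractible, so assume $n\ge2$. Let $z$ be a singular $k$-cycle in $\bigcup C_i$. We make two reductions, neither of which enlarges the sets $\{t_i<T_i\}$. First, intersect $Z$ and the $C_i$ with a closed ball that contains $z$ and meets every $C_i$. Second, replace each $C_i$ by its closed $\eps_0$-neighborhood and $T_i$ by $T_i-\eps_0$, with $\eps_0>0$ so small that the hypothesis still holds.

We now have a configuration, and $z$ lies in the interior of $\bigcup C_i$. Subdivide $z$ finely and replace each simplex by the iterated geodesic cone on its vertices. This makes $z$ Lipschitz without changing its class. Coning to a point gives a Lipschitz chain $c$ with $\partial c=z$. Let $(c_j,\eta_j)$ be a minimizing sequence with $[c_j]=[c]$, as in Section~\ref{sec:min}.

Choose $q\in(0,k)$ and $0<\eps<\frac12\min T_i$ with $\sum\omega_q(T_i-\eps)<1$. Let $W$ be the set where $t_i\ge T_i-\eps$ for all $i$. By Proposition~\ref{prop:vanish}, $\mu_{c_j}(W)\to0$. Fix $j$ such that
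\[
 \eta_j<\eps,\qquad\binom n{k+1}\mu_{c_j}(W)<\eps^{k+1}.
\]

Let $\cN\subset[0,\infty)^n$ consist of $0$ and the vectors whose support is a simplex of the nerve of the open convex sets $\{t_i<T_i\}$. Thus $\cN\setminus0$ is the product of the nerve with a ray. For $v\in[0,\eps)^n$, define
\[
 \varphi_v\colon(Z,A(\eta_j))\to(\cN,\cN\setminus0),\qquad\varphi_v=\big(\max(T_i-v_i-t_i,0)\big)_{i=1}^n .
\]
These maps of pairs are all homotopic. By the nerve theorem, in its partition of unity form, $\varphi_0$ restricts to a homotopy equivalence $\bigcup\{t_i<T_i\}\to\cN\setminus0$. So it suffices to find $v$ for which $[\varphi_vc_j]=0$ in $H_{k+1}(\cN,\cN\setminus0)$, since the boundary of this class is $[\varphi_0z]$.

Let $Q$ be the compact support of $c_j$. For a set $J$ of $k+1$ indices, the map $(T_i-t_i)_{i\in J}$ has $1$-Lipschitz components. By Hadamard's inequality and the area formula, it takes $Q\cap W$ to a set of Lebesgue measure at most $\mu_{c_j}(W)$. By the choice of $j$, there is therefore $v\in(0,\eps)^n$ such that no point of $Q\cap W$ satisfies $k+1$ of the equations $T_i-t_i=v_i$.

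Let $\cN_k\subset\cN$ consist of the vectors with at most $k$ nonzero coordinates. Near $0$, the set $\varphi_v(Q)$ is contained in $\cN_k$. Otherwise there would be points $y_\nu\in Q$ with $\varphi_v(y_\nu)\to0$ and with the same $k+1$ coordinates positive, and a limit point would lie in $Q\cap W$ and satisfy $k+1$ of the equations. By excision, $[\varphi_vc_j]$ comes from $H_{k+1}(\cN_k,\cN_k\setminus0)$. This group is the $k$th homology of the $(k-1)$-skeleton of the nerve, which is zero.
\end{proof}

\section{Persistence of point sets}\label{sec:points}

We now pass from convex sets to balls, construct examples from coverings of spheres, and identify the extremal sets.

\subsection{Balls and their persistent homology}

Write $B(x,r)$ for the open ball.

\begin{theorem}\label{thm:balls}
Let $x_1,\dots,x_n$ be points of a complete $\CAT(K)$ space $Y$. Let $0<b_i<d_i\le R_K$, with $d_i$ finite, and put $\theta_i=\arcsin(\sn_Kb_i/\sn_Kd_i)$. If $k\ge1$ and $\sum_iV_k(\theta_i)<1$, then
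\[
 H_k\Big(\bigcup_iB(x_i,b_i)\Big)\to H_k\Big(\bigcup_iB(x_i,d_i)\Big)
\]
is the zero map.
\end{theorem}

\begin{proof}
Rescale so that $K\in\{1,0,-1\}$, and form the cone $\widehat Y$. Fix an index and omit it from the notation. Define
\[
 u(s,\rho)=\begin{cases}
 (\cos b\cosh s-\cos\rho\sinh s)/\sin b&\text{if }K=1,\\
 \big(e^{-s}+(\rho^2-b^2)e^s\big)/(2b)&\text{if }K=0,\\
 (\cosh\rho\cosh s-\cosh b\sinh s)/\sinh b&\text{if }K=-1,
 \end{cases}
\]
with $\rho$ truncated at $\pi$ if $K=1$. This function is nondecreasing in $\rho$ and positive for $\rho\ge b$. For $\bar x\in M_K^2$, the function $(s,\bar y)\mapsto u(s,|\bar x\bar y|)$ on $\mathbb H^3$ is the hyperbolic sine of the signed distance to a plane. Indeed, for $K=\pm1$ it is the pairing with a unit spacelike vector in the hyperboloid model. For $K=0$ it is the usual expression for a hemisphere in the upper half-space model, with height $e^{-s}$. Put
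\[
 C=\{(s,y)\in\widehat Y: u(s,|xy|)\le0\}.
\]

The closed set $C$ is convex. To see this, let $(s,y),(s',y')\in C$. Then $|xy|,|xy'|<b$, so there is a comparison triangle $\bar x\bar y\bar y'$ in $M_K^2$. By \eqref{eq:cone}, the part of $\widehat Y$ over $[y,y']$ is isometric to the convex part of $\mathbb H^3$ over $[\bar y,\bar y']$. The geodesic from $(s,\bar y)$ to $(s',\bar y')$ stays in the half-space $u\le0$. Each point of $[y,y']$ is at least as close to $x$ as its comparison point is to $\bar x$. So the corresponding geodesic in $\widehat Y$ stays in $C$.

Let $t$ be the distance to $C$. Send $(s,y)$ to $(s,\bar y)$, where $\bar y$ is at distance $|xy|$ from $\bar x$ on a fixed ray. This map $\widehat Y\to\mathbb H^3$ is $1$-Lipschitz and takes $C$ into the half-space, so $\sinh t(s,y)\ge u(s,|xy|)$. In all three cases, $u(s,d)=\alpha e^s+\beta e^{-s}$ with $\alpha,\beta>0$ and $4\alpha\beta=\cot^2\theta$. Therefore
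\[
 |xy|\ge d\quad\Longrightarrow\quad\sinh t(s,y)\ge\cot\theta .
\]
The same bound holds at the apex, where $u$ does not depend on $\rho$. Define $T$ by $\sinh T=\cot\theta$. Then $\omega_k(T)=V_k(\theta)$ by \eqref{eq:omega}, and the projection $(s,y)\mapsto y$ maps $\{t<T\}$ continuously into $B(x,d)$.

Now restore the indices, and let $z$ be a $k$-cycle in $\bigcup B(x_i,b_i)$. By compactness it lies in a union of slightly smaller balls. For $\rho<b_i$ we have $u_i(s,\rho)\to-\infty$ as $s\to\infty$. So $\{s\}\times z$ lies in $\bigcup C_i$ for large $s$. By Theorem~\ref{thm:convex}, it bounds in $\bigcup\{t_i<T_i\}$. Projecting the filling to $Y$ completes the proof.
\end{proof}

By Section~\ref{sec:cech}, Theorem~\ref{thm:cap} follows on taking $b_i=b'$ and $d_i=d'$ and letting $b'\to b$ and $d'\to d$.

\begin{corollary}\label{cor:upper}
If $n\ge3$, $K<(\pi/nb)^2$ and $Y$ is a complete $\CAT(K)$ space, then $p_n(Y,b)\le P(K,b,\pi/n)$.
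\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:cap} applies with some $d$ strictly between $bP(K,b,\pi/n)$ and $R_K$. Then $\theta<\pi/n$, and \eqref{eq:convex} gives $nV_k(\theta)<1$, a contradiction.
\end{proof}

\subsection{Persistence of sphere coverings}

\begin{lemma}\label{lem:example}
Let $0<b<d<R_K$, $1\le k<m$ and $\theta=\arcsin(\sn_Kb/\sn_Kd)$. If $n$ closed caps of radius $\theta$ cover $S^k$, then some set of at most $n$ points of $M_K^m$ has a degree $k$ bar born no later than $b$ and dying no earlier than $d$.
\end{lemma}

\begin{proof}
We may take $m=k+1$. Identify $S^k$ with the unit tangent sphere at a point $o$, let $v_i$ be the centers of the caps, and let $X=\{\exp_o(dv_i)\}$. Let $h$ be the remaining leg of a right triangle with hypotenuse $d$ and leg $b$. If $\angle(v,v_i)\le\theta$, then $\exp_o(hv)$ is within $b$ of $\exp_o(dv_i)$. So the sphere of radius $h$ about $o$ lies in $U_{b'}(X)$ for all $b'>b$. It does not bound in $U_d(X)$, because this set misses $o$, and also $-o$ if $K>0$.
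\end{proof}

\begin{remark}\label{rem:sharp}
The construction also works for unequal caps of radii $\theta_i<\pi/2$. Fix a small $h$, and let $b_i$ and $d_i$ be the opposite leg and the hypotenuse of the right triangle with angle $\theta_i$ and adjacent leg $h$. By Vitali's covering theorem and compactness, $S^k$ has finite coverings by small open caps with $\sum V_k(\theta_i)$ arbitrarily close to $1$. Hence the constant in Theorem~\ref{thm:balls} is optimal for every $k$ and $K$.

For $k\ge3$ and any $\theta<\pi/2$, the sphere $S^k$ can be covered by at most $400k\ln k/V_k(\theta)$ caps of radius $\theta$~\cite{BW}. So Theorem~\ref{thm:cap} gives the least possible number of points in $M_K^m$ to within the factor $400k\ln k$, uniformly in $K$, $m>k$ and $b<d<R_K$.
\end{remark}

In the top degree, Lemma~\ref{lem:example} has a converse.

\begin{proposition}\label{prop:top}
Let $0<b<d<R_K$. If $n$ points of $M_K^{k+1}$ have a degree $k$ bar born no later than $b$ and dying no earlier than $d$, then $\theta_{n,k}\le\arcsin(\sn_Kb/\sn_Kd)$.
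\end{proposition}

\begin{proof}
Fix $b<b'<d'<d$. Say that a set $X$ \emph{separates} $o$ from $o'$ if $o,o'\notin U_{d'}(X)$ and every path from $o$ to $o'$ meets $U_{b'}(X)$. For the given set $X$, some $k$-cycle in $U_{b'}(X)$ does not bound in $U_{d'}(X)$. By Alexander duality, its winding number is not constant on the complement of $U_{d'}(X)$, where we add a point at infinity if $K\le0$. So $X$ separates two points $o$ and $o'$. If $K\le0$, we may take $o'=\infty$.

Suppose that $K>0$, and rescale to $K=1$. We show that, after changing $X$ without adding points, we may take $o'=-o$. Let $\ell=|oo'|$. Let $H$ be the closed hemisphere of points at least as close to $o$ as to $o'$, and let $F$ be the $1$-Lipschitz map that folds the sphere onto $H$. For $x\in X$ we have $|o\,F(x)|=\min(|ox|,|o'x|)\ge d'$. A path in $H$ from $o$ to $\partial H$, followed by its mirror image in reverse, joins $o$ to $o'$. Hence the path meets $U_{b'}(F(X))$. It follows that $F(X)$ separates $o$ from every point at distance at least $d'$ from $H$.

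One such point is the center of the opposite hemisphere, at distance $(\pi+\ell)/2$ from $o$. Repeating this replacement finitely many times, we reach $\ell\ge2d'$. Then $-o$ is at distance $\ell/2\ge d'$ from $H$, and one more fold gives a set that separates $o$ from $-o$.

For every $K$, each ray from $o$ now meets $U_{b'}(X)$, and $d'\le|ox|\le2R_K-d'$ for all $x\in X$. By Section~\ref{sec:caps}, the unit tangent sphere at $o$ is covered by $n$ caps of radius $\arcsin(\sn_Kb'/\sn_Kd')$. Let $b'\to b$ and $d'\to d$.
\end{proof}

\begin{lemma}\label{lem:increasing}
The function $K\mapsto P(K,b,\theta)$ is an increasing homeomorphism from $(-\infty,(\theta/b)^2)$ onto $(1,\pi/2\theta)$.
\end{lemma}

\begin{proof}
The number $d=bP(K,b,\theta)$ is the solution in $(b,R_K)$ of
\[
 \frac1{\sin\theta}=\frac{\sn_Kd}{\sn_Kb}=\frac db\prod_{j\ge1}\frac{j^2\pi^2-Kd^2}{j^2\pi^2-Kb^2}.
\]
The ratio is continuous and strictly increasing in $d$, and the product shows that it is strictly decreasing in $K$. So $d$ is continuous and strictly increasing in $K$. For $K<0$ the ratio is at least $e^{(d-b)\sqrt{-K}}$, so $d\to b$ as $K\to-\infty$. As $b\sqrt K\to\theta$, we have $d\sqrt K\to\pi/2$.
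\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The lower bound is Lemma~\ref{lem:example}. The upper bound follows from Corollary~\ref{cor:upper} when $k=1$, and from Proposition~\ref{prop:top} when $k=m-1$. That proposition also covers $n=k+2$, because $k+2$ points lie in a totally geodesic $M_K^{k+1}$. The last assertion is Lemma~\ref{lem:increasing}.
\end{proof}

\subsection{The most persistent point sets}

For $k=1$ and $\theta=\pi/n$, the set in Lemma~\ref{lem:example} is a regular $n$-gon of side $2b$. It attains the bound of Corollary~\ref{cor:upper}. We show that no other set does.

\begin{proposition}\label{prop:unique}
Let $n\ge3$, $K<(\pi/nb)^2$ and $d=bP(K,b,\pi/n)$. Suppose that a set $X$ of at most $n$ points of $M_K^m$ has a bar of positive degree born no later than $b$ and dying at $d$. Then $X$ is the vertex set of a regular $n$-gon of side $2b$.
\end{proposition}

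\begin{proof}
By Theorem~\ref{thm:cap} and \eqref{eq:convex}, the degree is one. So some simple edge cycle of $\check C_b(X)$ does not bound before $d$. By Theorem~\ref{thm:cap} applied to its vertices, it has $n$ vertices $x_1,\dots,x_n$. The corresponding geodesic polygon $\gamma$ has sides at most $2b$ and does not bound in $U_d(X)$.

We first show that $X$ lies in a closed ball of radius $d$. Since $2nb<4R_K$, there is a majorization $F\colon\Omega\to M_K^m$ of $\gamma$. Let $\bar x_i\in\partial\Omega$ correspond to $x_i$, and let $o\in\Omega$ be farthest from $\bar X=\{\bar x_i\}$, at distance $d_0$. As $F(\Omega)\not\subset U_d(X)$, we have $d_0\ge d$. Each point of $\partial\Omega$ is within $b$ of $\bar X$, so $o$ is interior to $\Omega$. For $b<r<\min(d_0,R_K)$, the set $U_r(\bar X)$ misses both $o$ and a point outside $\Omega$, so $\partial\Omega$ does not bound in it. Corollary~\ref{cor:upper} gives $d_0=d$.

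If $K>0$, we claim that $|o\bar x_i|<2R_K-d$ for all $i$. The directions from $o$ to its nearest points in $\bar X$ do not lie in a closed half-plane, or else $o$ could be moved farther from $\bar X$. So these points span a polygon $Q\subset\Omega$ with at least three vertices, inscribed in the circle of radius $d$ about $o$. If the claim fails for $i$, then $-\bar x_i$ lies in the closed disk bounded by this circle. It is not in $Q$, since $\Omega$ lies in an open hemisphere. Thus the segment from $-\bar x_i$ to some vertex $y$ of $Q$ crosses the interior of a side $[y',y'']$ not containing $y$. Its continuation past $y$ reaches $\bar x_i$. So $y$ is interior to the triangle $y'y''\bar x_i\subset\Omega$, contradicting $y\in\partial\Omega$. This proves the claim.

For every $K$, Section~\ref{sec:caps} now shows that the closed $b$-ball about $\bar x_i$ subtends at $o$ an arc of radius at most $\pi/n$, with equality only if $|o\bar x_i|=d$. The balls cover $\partial\Omega$, so the arcs cover the circle, and equality holds for every $i$. Hence $X$ lies in the closed $d$-ball about $c=F(o)$.

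Suppose that $c'\ne c$ is outside $U_d(X)$. Then $X$, and therefore its convex hull, lies in the half-space of points at least as close to $c$ as to $c'$. So $c$ is the only point of the hull that can lie outside $U_d(X)$. The geodesic cone over $\gamma$ from any $x_j$ lies in the hull and is not contained in $U_d(X)$. It follows that each of these cones contains $c$, and that $|cx_i|=d$ for all $i$.

Project $\gamma$ to the unit tangent sphere at $c$. We obtain a closed polygon with $n$ sides of length at most $2\pi/n$, which contains the antipode of each of its vertices $v_j$. So all sides have length $2\pi/n$, and for each $j$ the polygon consists of two half great circles from $v_j$ to $-v_j$. In particular it has no corner at $v_{j+1}$. As $j$ is arbitrary, it is a great circle, and $X$ is a regular $n$-gon centered at $c$.
\end{proof}

Finally we check that the range of curvatures cannot be enlarged. Let $b\sqrt K$ be slightly greater than $\pi/n$. By \eqref{eq:convex}, $nV_k(b\sqrt K)<1$ for $2\le k\le n$. So by Theorem~\ref{thm:cap}, bars of degree at least two that are born by $b$ die before $R_K$. Bars of degree one die by $R_K$, since any three points lie in a closed hemisphere. The bar of $n$ equally spaced points on a great circle is born before $b$ and dies at $R_K$. Thus $p_n(M_K^m,b)=\pi/(2b\sqrt K)$. This value lies in $(1,n/2)$, so it is also taken at a smaller curvature.

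Together with Corollary~\ref{cor:upper}, Lemmas~\ref{lem:example} and~\ref{lem:increasing}, and Proposition~\ref{prop:unique}, this proves Theorem~\ref{thm:main}.

\section{Recovering variable curvature from persistence}\label{sec:riem}

Since Corollary~\ref{cor:upper} does not require constant curvature, it applies to small subsets of any Riemannian manifold.

\begin{theorem}
Let $M$ be a closed connected Riemannian manifold of dimension at least two, with maximum sectional curvature $\kappa$. For each $n\ge3$, as $b\to0$,
\[
 p_n(M,b)=\frac1{\sin(\pi/n)}\left(1+\frac{\kappa b^2}6\cot^2\frac\pi n\right)+O(b^3).
\]
Moreover, $\kappa\le K$ if and only if $p_n(M,b)\le P(K,b,\pi/n)$ for all sufficiently small $b$.
\end{theorem}

\begin{proof}
Write $P=P(\kappa,b,\pi/n)$. Since $\sn_\kappa r=r-\kappa r^3/6+O(r^5)$, the number $P$ has the stated expansion. By Lemma~\ref{lem:increasing}, both assertions follow once we show that $P-O(b^3)\le p_n(M,b)\le P$ for small $b$.

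There is $r_0>0$ such that all closed $r_0$-balls in $M$ are convex and $\CAT(\kappa)$ \cite[II.1A.6]{BH}. A cycle in $\check C_b(X)$ is a sum of cycles in its components, and the vertex set of each component has diameter at most $2nb$. For small $b$, Corollary~\ref{cor:upper} applies to each component inside an $r_0$-ball about one of its vertices. This gives the upper bound.

For the lower bound, choose a plane $\Pi\subset T_oM$ of curvature $\kappa$ and equally spaced unit vectors $v_1,\dots,v_n\in\Pi$. Let $X$ consist of the points $x_i=\exp_o(dv_i)$. For $u,v\in\Pi$ of length $d$, the expansion of the metric in normal coordinates gives
\[
 |\exp_o(u)\,\exp_o(v)|^2=|u-v|^2-\tfrac\kappa3|u\wedge v|^2+O(d^5).
\]
So the sides $|x_ix_{i+1}|$ differ by $O(d^4)$ from their values in $M_\kappa^2$. We can therefore choose $d=bP-O(b^4)$ so that all sides are at most $2b$.

For small $d$, the function $w\mapsto|x_i\,\exp_o(w)|^2$ is convex on $\{w\in\Pi^\perp:|w|\le2d\}$. It has a critical point at $0$, where its value is $d^2$. So, in normal coordinates, $U_d(X)$ misses $\Pi^\perp$. After rescaling by $1/d$, the geodesic polygon through the $x_i$ converges to a regular polygon in $\Pi$ as $d\to0$. Hence it links $\Pi^\perp$ once and does not bound in $U_d(X)$. This gives $p_n(M,b)\ge d/b=P-O(b^3)$.
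\end{proof}

\end{document}
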